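\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vect}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Normal closures in countably categorical Engel groups]{Normal closures in countably categorical Engel groups: a short proof of the Wilson conjecture for $4$-Engel $5$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Elb\'ee recently proved that countably categorical $4$-Engel $5$-groups are nilpotent. We give a short proof which uses no computer calculation and no earlier result on Engel groups or on countably categorical groups, rings or Lie algebras. Its main step is a general criterion: a group with finitely many automorphism orbits on triples is nilpotent as soon as the normal closure of each element is. We check this condition by hand for locally finite $4$-Engel $p$-groups with $p\geq 5$. Together with a theorem of Traustason, the criterion also shows that all countably categorical $4$-Engel groups are nilpotent, including those of even exponent.
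\end{abstract}

\maketitle

\section{Introduction}

A countable group $G$ is \emph{$\omega$-categorical} if $\Aut(G)$ has finitely many orbits on $G^r$ for every $r$. By the Ryll-Nardzewski Theorem this agrees with the model-theoretic definition. Such a group is locally finite, because the tuples $(g_1,\ldots,g_r,h)$ with $h\in\vect{g_1,\ldots,g_r}$ lie in distinct orbits. We write $[x,y]=x^{-1}y^{-1}xy$ and $[x,y,z]=[[x,y],z]$. A group is \emph{$n$-Engel} if it satisfies the law $[x,y,\ldots,y]=1$, with $n$ entries $y$.

\subsection{The Wilson conjecture}
Cherlin \cite{CherlinI,CherlinII} showed that $\omega$-categorical nilrings are nilpotent. Wilson \cite{Wilson} proposed the analogue for groups, and proved it for solvable groups.

\begin{conjecture*}[Wilson]
Every locally nilpotent $\omega$-categorical group is nilpotent.
\end{conjecture*}

The main result of d'Elb\'ee's paper \cite{dElbee} is the following case.

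\begin{theorem*}[d'Elb\'ee]
Every $\omega$-categorical $4$-Engel $5$-group is nilpotent.
\end{theorem*}

The conjecture is also obtained there for $3$-Engel groups and for $4$-Engel groups of odd exponent. The proof starts from a theorem on $\omega$-categorical $3$-Engel Lie algebras \cite{dElbeeLie}, and transfers it to groups through an exceptional Lazard correspondence verified by computer. It then applies structure theorems of Gupta and Newman \cite{GN}, Newman and Vaughan-Lee \cite{NVL}, and Abdollahi and Traustason \cite{AT}, along with Wilson's theorem on solvable groups.

More recently, d'Elb\'ee and Traustason \cite{dET} proved the Lie algebra analogue of the conjecture for $n$-Engel algebras of characteristic $p\geq n$, using central polynomials. Their corollary for $p$-groups requires $3$-generated subgroups of class less than $p$, so it does not contain the theorem above.

\subsection{A proof through normal closures}
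A group is a \emph{Fitting group} if the normal closure $N_x$ of each element $x$ is nilpotent. Our proof has two independent steps.
\begin{enumerate}
\item A Fitting group with finitely many automorphism orbits on triples is nilpotent (Theorem \ref{thm:criterion}).
\item A locally finite $4$-Engel $p$-group with $p\geq5$ is a Fitting group (Theorem \ref{thm:fitting}).
\end{enumerate}
The first step is new, and it is the only place where orbits are counted. It takes place in an abelian normal subgroup, so we never need a Lie algebra that inherits $\omega$-categoricity. The second is a case of a theorem of Traustason \cite{Traustason}. We give a direct proof of it, so that d'Elb\'ee's theorem is obtained from textbook commutator calculus alone. Traustason's theorem is quoted only at the very end, to cover the primes $2$ and $3$.

\subsection{Origin of the ideas}
Coding arbitrarily large configurations into a fixed number of elements is Cherlin's method \cite{CherlinI}, adapted to Lie algebras in \cite{dElbeeLie}. The last part of the proof of Theorem \ref{thm:criterion} is a coding of this kind. Such a coding needs some commutativity, which comes from special identities in \cite{dElbeeLie}. In \cite{dET} it comes from central polynomials, after a reduction to Lie algebras whose principal ideals are nilpotent. Here it comes from Lemma \ref{lem:exchange}, a group-ring analogue of the Razmyslov--Zubrilin lemma on doubly alternating polynomials (see \cite[Section 2]{KBR}).

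In Section \ref{sec:engel}, the reduction to commuting generators is due to Higman \cite{Higman}. That the Lie ring of a $4$-Engel group satisfies more than the Engel identity is also known, see \cite{NVL}.

\section{The Wilson conjecture for Fitting groups}\label{sec:criterion}

\subsection{An exchange identity}
Let $V$ be an abelian normal subgroup of a group $G$, written additively. Conjugation makes $V$ a right $\Z G$-module. Let $R$ be the image of $\Z G$ in $\End(V)$, and use the same letter for an element of $G$ and its image in $R$.

For $x\in G$, let $I_x$ be the two-sided ideal of $R$ generated by $x-1$. It is the image of the kernel of $\Z G\to\Z[G/N_x]$. Hence $g-h\in I_x$ whenever $g\equiv h$ modulo $N_x$, and $WI_x=[W,N_x]$ for every submodule $W$ of $V$.

Fix $n\geq1$. A \emph{monomial} is a function $f:G\to R$ of the form
\[
f(x)=r_0(x-1)r_1(x-1)\cdots(x-1)r_n\qquad(r_0,\ldots,r_n\in R),
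\]
with $n$ factors $x-1$. The values of the monomials at $x$ generate $I_x^n$ additively.

\begin{lemma}\label{lem:exchange}
Suppose that $I_x^{n+1}=0$ for all $x\in G$. For all monomials $e,f$, all $r\in R$ and all $x,y\in G$,
\[
e(x)\,r\,f(x)=0\qquad\text{and}\qquad e(x)\,r\,f(y)=(-1)^n\,e(y)\,r\,f(x).
\]
\end{lemma}

\begin{proof}
The first product lies in $I_x^{2n}=0$. Put $\Phi(x,y)=e(x)rf(y)$. Changing $x$ modulo $N_y$ changes $e(x)$ by an element of $I_y$, hence changes $\Phi(x,y)$ by an element of $I_y^{n+1}=0$. Likewise $y$ may be changed modulo $N_x$. Therefore
\[
\Phi(x,y)=\Phi(xy,y)=\Phi(xy,x^{-1})=\Phi(y,x^{-1}).
\]
Finally $x^{-1}-1\equiv-(x-1)$ modulo $I_x^2$, so $f(x^{-1})=(-1)^nf(x)$.
\end{proof}

Thus a product of values of monomials, with arbitrary elements of $R$ between the factors, vanishes if two arguments coincide. It is also unchanged by even permutations of the arguments.

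\subsection{Coding cycles by triples}

\begin{theorem}\label{thm:criterion}
Let $G$ be a Fitting group such that $\Aut(G)$ has finitely many orbits on $G\times G\times G$. Then $G$ is nilpotent.
\end{theorem}

\begin{proof}
The hypotheses pass to quotients by characteristic subgroups. There are only finitely many such subgroups, so the upper central series stops after finitely many steps. It is therefore enough to derive a contradiction from $G\neq1$ and $Z(G)=1$.

\smallskip
\emph{Choice of a module.} As there are finitely many orbits on $G$, the groups $N_x$ have bounded class. The center of a nontrivial $N_x$ is a nontrivial abelian normal subgroup of $G$. For any such subgroup $V$ we have $[V,N_x]\leq N_x$, so there is an $n\geq0$ with
\[
[V,\underbrace{N_x,\ldots,N_x}_{n+1}]=1\qquad\text{for all }x\in G.
\]
Choose the pair $(V,n)$, with $V\neq 1$, so that $n$ is least. Then $n\geq1$ since $Z(G)=1$, and Lemma \ref{lem:exchange} applies. If $0\neq v\in V$, then minimality applied to $vR$ gives an $x$ with $vI_x^n\neq0$. So $vf(x)\neq0$ for some monomial $f$ and some $x\in G$.

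Let $m\geq3$ be odd, and read indices modulo $m$. Applying the last observation $2m$ times, we find $v\in V$, monomials $e_i,f_i$ and elements $x_i,y_i\in G$ such that
\[
v\cdot e_1(x_1)\cdots e_{m-1}(x_{m-1})\cdot f_0(y_0)\cdot e_0(x_0)\cdot f_1(y_1)\cdots f_{m-1}(y_{m-1})\neq0.
\]
Set
\begin{align*}
X_i&=e_1(x_{i+1})\cdots e_{m-1}(x_{i+m-1}), & \xi_i&=e_0(x_i),\\
Y_i&=f_1(y_{i+1})\cdots f_{m-1}(y_{i+m-1}), & \eta_i&=f_0(y_i),
\end{align*}
so that $vX_0\eta_0\xi_0Y_0\neq0$. An $m$-cycle is an even permutation, so Lemma \ref{lem:exchange} gives
\begin{equation}\label{eq:dual}
X_i\,r\,\xi_j=\delta_{ij}\,X_0\,r\,\xi_0,\qquad
\eta_i\,r\,Y_j=\delta_{ij}\,\eta_0\,r\,Y_0\qquad(r\in R).
\end{equation}

\emph{An invariant of triples.} Given $a,b\in G$, consider the directed graph on $G$ whose set of edges is the subgroup $\vect{(a^g,b^g)\mid g\in G}$ of $G\times G$. Let $\ell(a,b,w)$ be the least positive length of a closed walk through $w$, or $\infty$ if there is none. The function $\ell$ is $\Aut(G)$-invariant, so it takes finitely many values. We show that it takes the value $m$. Since $m$ is an arbitrary odd number at least $3$, this is the required contradiction.

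Take
\[
a=\sum_{i\bmod m}vX_i\eta_i,\qquad b=\sum_{i\bmod m}vX_i\eta_{i+1},\qquad w_i=vX_0\eta_i\xi_0.
\]
The edges are now the pairs $(ar,br)$ with $r\in R$. By \eqref{eq:dual} we have $a\xi_i=w_i$ and $b\xi_i=w_{i+1}$. So $w_0,w_1,\ldots,w_m=w_0$ is a closed walk of length $m$.

On the other hand, \eqref{eq:dual} gives
\[
arY_j=vX_j\eta_0rY_0=brY_{j+1}\qquad(r\in R),
\]
so every edge $(u,u')$ satisfies $uY_j=u'Y_{j+1}$ for all $j$. A closed walk of length $l$ through $w_0$ therefore yields $w_0Y_l=w_0Y_0\neq0$. But $w_0Y_l=vX_0\eta_0\xi_0Y_l$ is zero unless $m$ divides $l$, again by \eqref{eq:dual}. Hence $\ell(a,b,w_0)=m$.
\end{proof}

\section{The Wilson conjecture for $4$-Engel groups}\label{sec:engel}

Throughout this section $p\geq5$ is a prime. We may thus compare coefficients in polynomial identities of degree at most $4$ in a scalar $\lambda\in\F_p$, and divide by $4!$.

\subsection{Two identities}
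Let $P$ be a finite $p$-group with a series $P=P_1\geq P_2\geq\cdots$ such that $[P_i,P_j]\leq P_{i+j}$. Commutation makes
\[
L=\bigoplus_{i\geq1}(P_i/P_{i+1})\otimes\F_p
\]
a Lie algebra. We recall the standard way in which laws of $P$ give identities of $L$. Below, $F$ is a free group and $\gamma_d=\gamma_d(F)$.

\begin{fact}\label{fact:law}
Let $w\in\gamma_d$ be a law of $P$. Suppose that its image in $\gamma_d/\gamma_{d+1}$ is a Lie monomial $\varphi$ of degree less than $p$ in each variable. Then $\varphi=0$ is an identity of $L$.
\end{fact}

\begin{proof}
Replace each variable by a product of as many new variables as its degree in $\varphi$, obtaining a law $u(x_1,\ldots,x_d)$. For $i=1,\ldots,d$ in turn, replace $u$ by $u\cdot(u|_{x_i=1})^{-1}$. The result is a law whose image in $\gamma_d/\gamma_{d+1}$ is the full linearization of $\varphi$. It becomes trivial when any $x_i$ is set to $1$, so it is a product of commutators in the $x_i^{\pm1}$, each involving every $x_i$ \cite[Chapter 3, \S3]{Neumann}. When $x_i\in P_{n_i}$, the factors of length greater than $d$ fall into $P_{n_1+\cdots+n_d+1}$. So the linearization vanishes on homogeneous elements, hence on $L$. Now identify variables and divide by the factorials of the degrees.
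\end{proof}

\begin{lemma}\label{lem:identities}
If $P$ is $4$-Engel, then $L$ satisfies $[x,t,t,t,t]=0$ and $[x,t,y,t,t,t]=0$.
\end{lemma}

\begin{proof}
The first identity is immediate from Fact \ref{fact:law}. In $F$ we have $[x,t][x^{-1},t]\equiv[x,t,x]$ modulo $\gamma_4$. For $i\geq2$, the formula $[gh,t]=[g,t][g,t,h][h,t]$ shows that $g\mapsto[g,t]$ induces a homomorphism $\gamma_i/\gamma_{i+2}\to\gamma_{i+1}/\gamma_{i+3}$. Applying this for $i=2,3,4$ gives
\[
[x,t,t,t,t]\,[x^{-1},t,t,t,t]\equiv[x,t,x,t,t,t]\pmod{\gamma_7}.
\]
The left side is a law of $P$, so $L$ satisfies $[x,t,x,t,t,t]=0$. Linearizing in $x$, we see that $(\ad t)^3$ kills $[x,t,y]+[y,t,x]$. By the first identity it also kills $[x,y,t]=[x,t,y]-[y,t,x]$. Add the two and divide by $2$.
\end{proof}

\subsection{Nilpotency of normal closures}
Let $A$ be a unital associative $\F_p$-algebra and let $M$ be a subspace closed under $[s,t]=st-ts$. We consider the condition
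\begin{equation}\tag{$\ast$}\label{eq:star}
t^4=0\quad\text{and}\quad tyt^3=0\qquad\text{for all }t,y\in M.
\end{equation}
By Lemma \ref{lem:identities} it holds for $M=\ad(L)$ in $A=\End(L)$, where maps are composed from left to right. The next two lemmas concern an arbitrary pair $(A,M)$ satisfying \eqref{eq:star}.

\begin{lemma}\label{lem:fixed}
Let $a\in M$ and let $B\subseteq M$ be a subspace whose elements commute. Then every nonzero left $A$-module contains a nonzero vector killed by $a$ and by $B$.
\end{lemma}

\begin{proof}
Suppose that a nonzero module has no such vector. The letters $b,c,d$ range over $B$. For $i\leq4$ the space $B^i$ is spanned by the powers $b^i$. In particular $B^4=0$, so the space $K$ of vectors killed by $B$ is nonzero. Comparing coefficients in $(t+\lambda y)^4=0$ and in $(a+\lambda b)^4=0$ gives
\begin{align}
yt^3+tyt^2+t^2yt+t^3y&=0\qquad(t,y\in M),\label{eq:lin}\\
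(b^2a^2+baba+ab^2a)z&=0\qquad(z\in K).\label{eq:quad}
\end{align}
For $t=a+\lambda b$ we have $[a,c]t^3=[t,c]t^3=0$ by \eqref{eq:star}. Hence
\begin{equation}\label{eq:extra}
[a,c](ab^2+bab+b^2a)=0,\qquad[a,c](a^2b+aba+ba^2)=0.
\end{equation}

\begin{claim}\label{cl:one}
If $z\in K$ and $Baz=0$, then $z=0$.
\end{claim}

By \eqref{eq:quad} we have $B^2a^2z=0$. Put $w=a^3z$. Then $aw=abw=0$ by \eqref{eq:star}, and $aba^2z=-bw$ by \eqref{eq:lin}. Therefore $y=[a,b,b]=ab^2-2bab+b^2a$ satisfies
\[
yz=yaz=0,\qquad ya^2z=3b^2w,\qquad ya^3z=ab^2w.
\]
Now \eqref{eq:lin} with $t=a$, applied to $z$, reads $4ab^2w=0$. Next \eqref{eq:lin} for the pair $(t,y)=(b,a)$, applied to $w$, gives $ab^3w=0$. Thus $aB^iw=0$ for all $i\geq0$. If $w$ were nonzero, the last nonzero space $B^iw$ would be killed by $a$ and $B$. So $w=0$. Each of $ba^2z$, $a^2z$, $az$, $z$ is then, in turn, killed by $a$ and $B$, and hence zero. This proves the claim.

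\begin{claim}\label{cl:two}
If $z\in K$, then $B^2az=0$.
\end{claim}

By \eqref{eq:lin} we have $B^3az=0$, so $z'=b^2az$ lies in $K$. Since $z'=(ab^2+bab+b^2a)z$, equation \eqref{eq:extra} gives $caz'=acz'=0$. By Claim \ref{cl:one}, $z'=0$.

\begin{claim}\label{cl:three}
The elements $u_b=[b,a]$ preserve $K$ and commute on $K$.
\end{claim}

For $z\in K$ we have $u_bz=baz$, which lies in $K$ by Claim \ref{cl:two}. Put
\[
w_b=(aba+ba^2)z=(a^2b+aba+ba^2)z.
\]
By \eqref{eq:quad} and Claim \ref{cl:two} we have $bw_b=0$, so $cw_b=-bw_c$. Hence
\[
(u_cu_b-u_bu_c)z=cw_b-bw_c=2cw_b,
\]
and in particular $cw_b\in K$. By \eqref{eq:extra} we have $dacw_b=dcaw_b$. The left side is skew-symmetric in $b,c$ and the right side is symmetric in $c,d$. A function of three variables with both properties is zero in odd characteristic. So $Ba(cw_b)=0$, and $cw_b=0$ by Claim \ref{cl:one}. This proves the claim.

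\smallskip
The $u_b$ form a linear space of commuting operators on $K$ with $u_b^4=0$, so any product of four of them vanishes on $K$. Some nonzero $z\in K$ is therefore killed by all the $u_b$. This contradicts Claim \ref{cl:one}.
\end{proof}

\begin{lemma}\label{lem:words}
There is an integer $k$, depending only on $p$, such that any product of elements of $M$ in which one element occurs at least $k$ times is zero.
\end{lemma}

\begin{proof}
It suffices to treat the universal case. So let $A$ be the algebra on letters $a,y_1,y_2,\ldots$ defined by the relations \eqref{eq:star}, where $M$ is the Lie algebra generated by the letters. The relations are equivalent to their linearizations, so $A$ is graded by the degree in each letter. Any substitution of elements of $M$ for the letters defines an endomorphism of $A$.

Let $\bar A$ be the quotient of $A$ by the ideal generated by all $[y_i,y_j]$, and let $B\subseteq\bar A$ be the span of the $y_i$. Let $Z_k$ consist of the $z\in\bar A$ such that $uz=0$ for all words $u$ of length $k$. The $Z_k$ increase, and their union $Z$ is a left ideal.

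Suppose that $az\in Z$ and $Bz\subseteq Z$. All but finitely many $y_i$ are absent from an expression for $z$. These letters are permuted transitively by automorphisms that fix $z$ and preserve each $Z_k$. So a single $Z_k$ contains $az$ and all $y_iz$, and then $z\in Z_{k+1}$. By Lemma \ref{lem:fixed} the module $\bar A/Z$ is zero. Thus $1\in Z_k$ for some $k$, that is, all words of length $k$ vanish in $\bar A$.

We show by induction on $r$ that a word with at least $k$ letters $a$ and exactly $r$ other letters vanishes in $A$. By substitution we may assume that the other letters are distinct. The word vanishes in $\bar A$, so by the grading it is a linear combination of products $u[y_i,y_j]u'$ with the same letters. If $r\leq1$ there are no such products. Otherwise each comes by substitution from a word with the same number of letters $a$ and $r-1$ other letters, and is zero by induction.
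\end{proof}

\begin{theorem}\label{thm:fitting}
Let $G$ be a locally finite $4$-Engel $p$-group, with $p\geq5$. Then the normal closure of each element is nilpotent of class at most $k$.
\end{theorem}

\begin{proof}
Any $k+1$ elements of $N_g$ lie in the normal closure of $g$ in some finite subgroup. So it suffices to treat a finite group $P=\vect{g,g_1,\ldots,g_r}$. Let $h$ exceed the class of $P$. Give $g$ weight $h$ and each $g_j$ weight $1$, and give a formal commutator in these generators the sum of the weights of its entries. Let $P_i$ be generated by the commutators of weight at least $i$. These subgroups are normal, they satisfy $[P_i,P_j]\leq P_{i+j}$, and $P_i=1$ for large $i$. Let $L$ be the corresponding Lie algebra. Its component of degree $i$ is spanned by the images of the commutators of weight $i$, which are Lie monomials in the images of the generators.

Let $i\geq(k+1)h$. A commutator of weight $i$ has either at least $k+1$ entries $g$, or at least $h$ other entries. In the first case its image in $L$ is a combination of left-normed monomials with the same entries, and these vanish by Lemma \ref{lem:words} applied to $\ad(L)$. In the second case it is trivial in $P$. So $(P_i/P_{i+1})\otimes\F_p=0$, that is, $P_i=P_{i+1}$. It follows that $P_{(k+1)h}=1$. The normal closure of $g$ lies in $P_h$, so its class is at most $k$.
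\end{proof}

\subsection{Countably categorical $3$-Engel and $4$-Engel groups}
The case $p=5$ of the following is d'Elb\'ee's theorem.

\begin{corollary}\label{cor:main}
Every $\omega$-categorical $4$-Engel $p$-group with $p\geq5$ is nilpotent.
\end{corollary}

\begin{proof}
The group is locally finite, hence a Fitting group by Theorem \ref{thm:fitting}, hence nilpotent by Theorem \ref{thm:criterion}.
\end{proof}

For the primes $2$ and $3$, the place of Theorem \ref{thm:fitting} is taken by published results.

\begin{fact}\label{fact:known}\leavevmode
\begin{enumerate}
\item (Kappe and Kappe \cite{KK}) In a $3$-Engel group, the normal closure of each element is nilpotent of class at most $2$.
\item (Traustason \cite{Traustason}) Every locally nilpotent $4$-Engel group is a Fitting group.
\item (Zorn, see \cite[12.3.4]{Robinson}) Every finite Engel group is nilpotent.
\end{enumerate}
\end{fact}

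\begin{corollary}
A $3$-Engel group with finitely many automorphism orbits on triples is nilpotent. In particular, every $\omega$-categorical $3$-Engel group is nilpotent.
\end{corollary}

\begin{proof}
Combine Fact \ref{fact:known}(1) with Theorem \ref{thm:criterion}.
\end{proof}

\begin{corollary}
Every $\omega$-categorical $4$-Engel group is nilpotent.
\end{corollary}

\begin{proof}
The group is locally finite, hence locally nilpotent by Fact \ref{fact:known}(3), hence a Fitting group by Fact \ref{fact:known}(2). Apply Theorem \ref{thm:criterion}.
\end{proof}

These two corollaries sharpen the corresponding statements of \cite{dElbee}. There, the orbit criterion for $3$-Engel groups assumes exponent $5$ and uses quadruples, and the result on $4$-Engel groups assumes odd exponent.

\end{document}
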